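\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Dl}{\mathcal D_{\rm loc}}
\newcommand{\hh}{\mathfrak h}
\newcommand{\pf}{\noindent{\it Proof:} }
\newcommand{\bull}{\hfill$\Box$}
\begin{document}
\title{Aharonov-Bohm Scattering by Thin Toroidal Magnets of Arbitrary Shape. Amplitude, Cross Section and Force}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aharonov and Bohm computed the scattering amplitude of an infinite straight solenoid. A magnet of finite size confines its field by closing on itself, and then there is in general no exact solution. We find the high-velocity scattering amplitude of a thin impenetrable magnet along an arbitrary smooth closed curve, knot or link. The radius of the magnet may be zero or comparable with the wavelength. We prove that the amplitude is given by Keller's geometrical theory of diffraction, with the diffraction coefficient of the straight solenoid and a linking-number phase on each ray. The relative error tends to zero in mean square over the directions. No energies are excluded, and no convexity or genericity is assumed. We also find the mean momentum transferred to a wave packet that covers the magnet, and its time delay. For zero radius and flux $\Phi$, the momentum transfer is the sum of a Lorentz impulse, with $\sin\Phi$ in place of $\Phi$, and a drag proportional to $1-\cos\Phi$. This establishes, for closed magnets of every shape, the force that Shelankov, Berry, and Keating and Robbins calculated for a straight flux line.
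\end{abstract}

\section{Introduction}

The paper of Aharonov and Bohm \cite{ab} makes two predictions. The first is that an enclosed magnetic flux shifts the phase of a wave packet that passes at a distance from it. The second is that the flux scatters a wave that covers it, even when the solenoid is infinitely thin. Both were derived for an infinite straight solenoid. The magnets that confine their field in the laboratory are closed, like the toroidal ones of Tonomura et al.\ \cite{to}.

For closed magnets the first prediction was proved by Ballesteros and Weder \cite{bw1,bw2,bw3}. They showed that a fast wave packet that stays away from the magnet is close to the free wave packet times a phase. In \cite{bw2} they gave explicit error bounds and concluded that no force acts on the electron, in agreement with the time-of-flight experiment \cite{cap}. In these results the wave diffracted by the magnet is part of the error.

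The second prediction concerns precisely that wave. For parallel straight solenoids it has a rigorous theory; see \cite{ru,ry,it}. For closed magnets we know of formal Born, eikonal and Kirchhoff approximations \cite{af}, of results on the structure of the scattering matrix for penetrable coils \cite{ro,ya}, and of a solution in special functions for the circular ring with quantized flux \cite{mi}. The answer that one expects at high velocity comes from Keller's geometrical theory of diffraction \cite{ke}, which postulates that a curved edge diffracts like its tangent line. Propagation of singularities at edges has been studied in depth \cite{ct,le,mvw}, but we know of no proof of Keller's formula for the amplitude of a closed magnet of general shape.

The diffracted wave also decides the question of the force. Its probability is of the order of the inverse of the momentum, so its contribution to the mean momentum does not vanish at high velocity. For a straight flux line a transverse force was calculated by Shelankov \cite{sh}, Berry \cite{be}, and Keating and Robbins \cite{kr}; see also \cite{op,so}. The associated asymmetry was observed by Becker et al.\ \cite{bec}.

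In this paper we obtain the amplitude, the cross section, the force and the time delay for thin closed magnets of arbitrary shape. There are three difficulties. Diffracted rays may graze the magnet or meet it again. They form caustics. Finally, waves that travel back and forth between parts of the magnet could produce resonances.

\subsection{The Magnets}

We use units with $\hbar=2M=1$ and absorb the charge in the magnetic potential. Let $\Gamma\subset\R^3$ be a finite union of disjoint, smooth, oriented, simple closed curves. We denote by $d\ell$ the arc length, by $\tau(y)$ the unit tangent at $y\in\Gamma$, and by $\tau'(y)$ the curvature vector. The magnet and its exterior are
$$
K_\varepsilon:=\{x:\dist(x,\Gamma)\le\varepsilon\},\qquad \Lambda:=\R^3\setminus K_\varepsilon,\qquad 0\le\varepsilon\le\varepsilon_0,
$$
where $K_{3\varepsilon_0}$ is a tubular neighborhood of $\Gamma$. The magnetic potential $A$ is real, smooth and curl free in $\R^3\setminus\Gamma$, and it vanishes outside a ball. Its circulation on a small circle that turns positively around $\tau(y)$ is the flux $\Phi=2\pi\alpha$, which is constant on each component of $\Gamma$. We suppose that no $\alpha$ is an integer. After a change of gauge, $0<\alpha<1$.

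The Hamiltonian $H$ is the Friedrichs extension of $\Pi^2$ on $C_0^\infty(\Lambda)$, where $\Pi:=-i\nabla-A$. For $\varepsilon>0$ this is the Dirichlet condition. The scattering solutions satisfy $H\psi=k^2\psi$ and
$$
\psi(r\theta,k,\omega)=e^{ikr\theta\cdot\omega}+f(\theta,\omega,k)\,\frac{e^{ikr}}{r}+O(r^{-2}),\qquad \theta,\omega\in\Sp .
$$
The function $f$ is the scattering amplitude. All our limits are taken with
\begin{equation}\label{regime}
k\to\infty,\qquad \varepsilon=\varepsilon(k),\qquad k\varepsilon\to a\in[0,\infty).
\end{equation}
The choice $\varepsilon\equiv0$, a fixed flux loop, is allowed.

\subsection{The Keller Ansatz for the Scattering Amplitude}\label{ansatz}

Given $y\in\Gamma$ and $\omega\ne\pm\tau(y)$, we put $\mu:=|\omega\times\tau|$ and $\nu=\nu_m:=|m-\alpha|$, $m\in\mathbb Z$. We write $H^+_\nu,H^-_\nu$ for the Hankel functions of the first and second kind. The scattering matrix of the straight solenoid of radius $a$ has the eigenvalues
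\begin{equation}\label{sm}
s_m:=-e^{i\pi(m-\nu)}\,\frac{H^-_\nu(\mu a)}{H^+_\nu(\mu a)}\quad(a>0),\qquad s_m:=e^{i\pi(m-\nu)}\quad(a=0).
\end{equation}
As $m\to\pm\infty$, $s_m\to e^{\pm i\pi\alpha}$ faster than exponentially, uniformly in $\mu$. We define the diffraction coefficient $D$ and the real numbers $\sigma_\parallel,\sigma_\perp$ by
\begin{equation}\label{D}
D(\gamma):=\frac{\sum_m(s_m-s_{m-1})e^{im\gamma}}{2\pi(1-e^{i\gamma})},\quad 0<\gamma<2\pi,
\qquad \sigma_\parallel+i\sigma_\perp:=\sum_m(1-\bar s_{m+1}s_m).
\end{equation}
Thus $D$ is the distribution $(2\pi)^{-1}\sum s_me^{im\gamma}$ away from $\gamma=0$. For $a=0$,
\begin{equation}\label{azero}
D(\gamma)=-\frac{\sin\pi\alpha}{2\pi}\,\frac{e^{i\gamma/2}}{\sin(\gamma/2)},\qquad \sigma_\parallel=1-\cos\Phi,\qquad\sigma_\perp=\sin\Phi .
\end{equation}

A diffracted ray arrives at $y\in\Gamma$ with direction $\omega$ and leaves with a direction $\theta$ that makes the same angle with $\tau$. These rays form the four-dimensional manifold
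$$
\Sigma:=\{(y,\theta,\omega):\ \theta\neq\omega,\ (\theta-\omega)\cdot\tau(y)=0\}.
$$
On $\Sigma$, $\theta$ is obtained by rotating $\omega$ around $\tau$ through an angle $\gamma\in(0,2\pi)$. We give $\Sigma$ the measure
$$
dM:=d\ell\,d\omega\,d\gamma=\delta\big((\theta-\omega)\cdot\tau\big)\,d\ell\,d\theta\,d\omega .
$$
Let $\Omega_y$ be the set of $\theta\neq\pm\tau(y)$ such that $y+r\theta\notin\Gamma$ for all $r>0$. Its complement is the closure of the radial projection of $\Gamma\setminus\{y\}$, so it has measure zero. The set
$$
\mathcal O:=\{(y,\theta,\omega):\ \theta\ne\omega,\ \theta\in\Omega_y,\ -\omega\in\Omega_y\}
$$
is open in $\Gamma\times\Sp\times\Sp$, and $M(\Sigma\setminus\mathcal O)=0$.

For a ray in $\Sigma\cap\mathcal O$ we cut the corner at $y$ by the segment from $y-r\omega$ to $y+r\theta$, with $r$ small. The resulting path misses $\Gamma$. Let $\Theta$ be the circulation of $A$ along it. This is the sum of the fluxes multiplied by the linking numbers of the path, closed far away, with the components of $\Gamma$. We set
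\begin{equation}\label{b0}
b_0(y,\theta,\omega):=e^{i\Theta}\,e^{i\alpha(\pi-\gamma)}\,D(\gamma).
\end{equation}
The function $b_0$ is smooth on $\Sigma\cap\mathcal O$, and $|\theta-\omega|\,b_0$ is bounded. The Keller Ansatz is the sum over the rays
\begin{equation}\label{keller}
f_K(\theta,\omega,k):=-i\sum_{y:\,(y,\theta,\omega)\in\Sigma}\Big(\frac{2\pi}{k|q|}\Big)^{1/2}e^{i\frac\pi4\operatorname{sgn}q}\;b_0\;e^{ik(\omega-\theta)\cdot y},\qquad q:=(\omega-\theta)\cdot\tau'(y).
\end{equation}
It is a well defined finite sum for almost every $(\theta,\omega)$. Indeed, the projection $\Sigma\to\Sp\times\Sp$ is a smooth map between manifolds of equal dimension, with critical set $\{q=0\}$. The images of that set and of $\Sigma\setminus\mathcal O$ have measure zero.

Formula (\ref{keller}) is singular on the caustics $q=0$. A form of the Ansatz that remains valid there is the line integral
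\begin{equation}\label{fb}
f_b(\theta,\omega,k):=-i\oint_\Gamma b(y,\theta,\omega)\,e^{ik(\omega-\theta)\cdot y}\,d\ell(y),\qquad b\in C_0^\infty(\mathcal O),
\end{equation}
with $b$ close to $b_0$ on $\Sigma$.

\subsection{The Main Results}

The factor $|\theta-\omega|$ in the next theorem suppresses the forward peak, which carries the phase shift studied in \cite{bw1,bw2,bw3}.

\begin{theorem}[The scattering amplitude]\label{t1}
For every $\Gamma$, the following holds in the limit (\ref{regime}).
\begin{enumerate}
\item For each $b\in C_0^\infty(\mathcal O)$,
\begin{equation}\label{main}
k\iint|\theta-\omega|^2\,|f-f_b|^2\,d\theta\,d\omega\ \longrightarrow\ 2\pi\int_\Sigma|\theta-\omega|^2\,|b_0-b|^2\,dM .
\end{equation}
\item $\sqrt k\,(f-f_K)\to0$ in measure on $\Sp\times\Sp$.
\item If $\Gamma$ is real analytic, $\sqrt k\,|\theta-\omega|\,(f-f_K)\to0$ in $L^2(\Sp\times\Sp)$.
\end{enumerate}
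\end{theorem}

For $b=0$ the limit in (\ref{main}) is positive, so $k^{-1/2}$ is the true size of the amplitude in this norm. A suitable choice of $b$ makes the limit as small as we wish.

For a polynomial $P$ on $\R^3$, expand its restriction to the circle around $\tau(y)$ that contains $\omega$ as $\sum_np_ne^{in\phi}$, where $\phi$ is the azimuth. We define
\begin{equation}\label{L}
(\mathcal L_yP)(\omega):=\sum_np_n\,e^{in\phi_\omega}\sum_m(\bar s_{m+n}s_m-1).
\end{equation}
For $a=0$ this is $\mathcal L_y=-\sin\Phi\;\partial_\phi-(1-\cos\Phi)\,|\partial_\phi|$, the operator in Shelankov's planar kinetic equation \cite{sh}.

\begin{theorem}[The cross section]\label{t2}
For every $\Gamma$ and every polynomial $P$, in the limit (\ref{regime}),
\begin{equation}\label{cross}
k\int_{\Sp}\big(P(\theta)-P(\omega)\big)\,|f(\theta,\omega,k)|^2\,d\theta\ \longrightarrow\ \oint_\Gamma(\mathcal L_yP)(\omega)\,d\ell(y)\qquad\text{in }L^1(\Sp,d\omega).
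\end{equation}
\end{theorem}

Applying $\mathcal L_y$ to the three coordinates we obtain the vector
\begin{equation}\label{F}
\mathbf F(y,\omega):=\sigma_\perp\;\omega\times\tau-\sigma_\parallel\,\big(\omega-(\omega\cdot\tau)\tau\big).
\end{equation}
As in \cite{bw1,bw2}, we take incoming wave packets $\varphi_{k\omega}:=e^{ik\omega\cdot x}\varphi$ with $\varphi$ fixed, but we let them hit the magnet. Let $S$ be the scattering operator, $\mathbf p:=-i\nabla$, and $\mathcal T$ the Eisenbud-Wigner time delay, which acts at the energy $E$ as $-iS^*\,dS/dE$.

\begin{theorem}[The force and the time delay]\label{t3}
Let $\varphi$ be a Schwartz function, for example a gaussian, and put $n(y,\omega):=\int_\R|\varphi(y+z\omega)|^2dz$. For every $\Gamma$, in the limit (\ref{regime}),
\begin{equation}\label{force}
\langle S\varphi_{k\omega},\mathbf p\,S\varphi_{k\omega}\rangle-\langle\varphi_{k\omega},\mathbf p\,\varphi_{k\omega}\rangle\ \longrightarrow\ \oint_\Gamma n(y,\omega)\,\mathbf F(y,\omega)\,d\ell(y)\qquad\text{in }L^1(\Sp,d\omega).
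\end{equation}
If the Fourier transform of $\varphi$ has compact support then, in the same sense,
\begin{equation}\label{delay}
2k^2\,\langle\varphi_{k\omega},\mathcal T\varphi_{k\omega}\rangle\ \longrightarrow\ -\oint_\Gamma n(y,\omega)\;y\cdot\mathbf F(y,\omega)\,d\ell(y).
\end{equation}
\end{theorem}

The proofs use no parametrix, and they never follow a wave through a second diffraction. We magnify the scattering solutions around a point of $\Gamma$ to the scale of the wavelength. After averaging the wave number over an interval of fixed length, they converge strongly to the solutions for the tangent solenoid. A momentum balance on a tube around $\Gamma$ then gives the exact size of $|\theta-\omega|f$. The same local limit gives its component along the Ansatz. The two agree, so multiple diffraction can contribute nothing at this order. Finally, a trace-norm bound for the derivative of the scattering matrix removes the average over the wave number.

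Section 2 fixes the notation. Section 3 contains the a priori estimates, Section 4 the local limit, and Section 5 the momentum balance. The three theorems are proved in Section 6 and interpreted in Section 7. Section 8 gives the conclusions. Appendix A treats the straight solenoid, and Appendix B the integrals (\ref{fb}).

\section{Notations and Definitions}

Scalar products are antilinear in the first argument. We use the unitary Fourier transform. We write $\|\cdot\|_1$ and $\|\cdot\|_{\rm HS}$ for the trace and Hilbert-Schmidt norms, and $B(y,R)$ for balls. Functions on $\Lambda$ are extended by zero. Constants $C$ never depend on $k$ or $\varepsilon$. The letter $\kappa$ denotes a variable wave number, usually $\kappa=k+t$. When $t$ varies, the radius $\varepsilon(k)$ is kept fixed. We write $u\in\Dl(H)$ if $\zeta u$ is in the domain of $H$ for all $\zeta\in C_0^\infty(\R^3)$.

\subsection{Stationary Scattering Theory}

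The diamagnetic inequality \cite{hs} gives $|(H+k^2)^{-1}u|\le(-\Delta+k^2)^{-1}|u|$. Pointwise domination bounds Hilbert-Schmidt norms \cite[Theorem 2.13]{si}. Hence, for every ball $B$,
\begin{equation}\label{dia}
\|1_B(H+k^2)^{-1}\|_{\rm HS}^2\le|B|/(8\pi k).
\end{equation}
In particular $H$ is a black box perturbation of $-\Delta$ in the sense of \cite[Chapter 4]{dz}. It has no positive eigenvalues, by Rellich's theorem and unique continuation. We take the following facts from that theory.

The solutions $\psi(\cdot,\kappa,\omega)$ belong to $\Dl(H)$ and depend smoothly on $\kappa>0$ and $\omega$. The scattering matrix $S(\kappa)$ is unitary on $L^2(\Sp)$, and $S(\kappa)-1$ has the smooth kernel $\frac{i\kappa}{2\pi}f(\theta,\omega,\kappa)$. Put $\Psi(\kappa)G:=\int\psi(\cdot,\kappa,\omega)G(\omega)\,d\omega$. If $E(J)$ is the spectral projection of $\sqrt H$ on a compact interval $J\subset(0,\infty)$, then for $F\in L^2$ with bounded support,
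\begin{equation}\label{stone}
\|E(J)F\|^2=(2\pi)^{-3}\int_J\|\Psi(\kappa)^*F\|^2\,\kappa^2\,d\kappa .
\end{equation}
The scattering operator is the operator that acts as $S(\kappa)$ on each sphere $|p|=\kappa$ of momentum space.

We say that $u$ has the {\it data} $(g^-,g^+)$ at the wave number $\kappa$ if
$$
u(r\theta)=\frac{2\pi}{i\kappa r}\Big(e^{i\kappa r}g^+(\theta)-e^{-i\kappa r}g^-(-\theta)\Big)+O(r^{-2}),
$$
and the radial derivative of the remainder is also $O(r^{-2})$. For smooth $G$, $\Psi(\kappa)G$ has the data $(G,S(\kappa)G)$. Suppose that $u\in\Dl(H)$ has the data $(g^-,g^+)$ and that $(H-\kappa^2)u$ decreases rapidly. Green's formula on large balls gives
\begin{equation}\label{green}
\big\langle(H-\kappa^2)u,\Psi(\kappa)G\big\rangle=\frac{8\pi^2i}{\kappa}\Big(\langle g^+,S(\kappa)G\rangle-\langle g^-,G\rangle\Big).
\end{equation}
By density this holds for all $G\in L^2(\Sp)$.

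\subsection{The Tangent Solenoid}

Fix $y\in\Gamma$. Let $y(s)$ be the arc length parametrization with $y(0)=y$, and let $(\mathbf n_1,\mathbf n_2,\tau)$ be a smooth positive orthonormal frame along it. We choose the Cartesian axes parallel to this frame at $y$, and we use the local coordinates
$$
\Xi(x):=y(x_3)+x_1\mathbf n_1(x_3)+x_2\mathbf n_2(x_3)=y+x+O(|x|^2).
$$
Let $(\rho,\phi)$ be polar coordinates in the first two variables. In these coordinates the magnet is $\{\rho\le\varepsilon\}$. Near $y$ the closed forms $A$ and $\alpha\,d\phi$ have the same period. Hence $A=\alpha\,d\phi+d\lambda$ there, with $\lambda$ real, smooth and single valued off $\Gamma$. The magnification around $y$ is
$$
(T_ku)(X):=(e^{-i\lambda}u)\big(\Xi(X/k)\big).
$$
Put $\Pi_L:=-i\nabla_X-\alpha\nabla\phi$. The map $T_k$ transforms $k^{-1}\Pi$ into $\Pi_L$ multiplied by a matrix that tends to the identity in $C^\infty_{\rm loc}(\R^3)$. The limiting Hamiltonian $H_L$ is the Friedrichs extension of $\Pi_L^2$ on $\Lambda_L:=\{\rho>a\}$.

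For $\omega=(\mu\cos\phi_\omega,\mu\sin\phi_\omega,\xi)$, the scattering solutions of $H_L$ at the wave number one are
\begin{equation}\label{psiL}
\begin{gathered}
\psi_L(X,\omega):=e^{i\xi X_3}\sum_m\psi_m(\rho,\xi)\,e^{im(\phi-\phi_\omega)},\\
\psi_m:=\tfrac12\Big((-1)^me^{-i\pi\nu/2}H_\nu^-(\mu\rho)+s_m\,e^{i\pi\nu/2}H^+_\nu(\mu\rho)\Big).
\end{gathered}
\end{equation}
For $a=0$, $\psi_m$ is a multiple of $J_\nu(\mu\rho)$. We put $\Psi_LG:=\int\psi_L(\cdot,\omega)G(\omega)d\omega$. We denote by $S_L$ the unitary operator on $L^2(\Sp)$ that multiplies $e^{im\phi_\omega}c(\xi)$ by $s_m$. A finite sum of such functions with $c\in C_0^\infty((-1,1))$ will be called {\it elementary}.

On the cone $\{y+r\theta:r>0,\ \theta\in\Omega_y\}$ we define
$$
\lambda_\infty(y+r\theta):=-\int_r^\infty A(y+s\theta)\cdot\theta\,ds .
$$
Then $\nabla\lambda_\infty=A$, and $\lambda_\infty=0$ for large $r$. Near $y$ we have $d(\lambda_\infty-\lambda)=\alpha\,d\phi$. Therefore the limit
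$$
\eta(\theta):=\lim_{r\to0}(\lambda_\infty-\lambda)(y+r\theta)
$$
exists locally uniformly in $\Omega_y$, and $d\eta=\alpha\,d\phi$. We also regard $\eta$ as a function of $X$, homogeneous of degree zero. The segment that cuts the corner in Section \ref{ansatz} sweeps the azimuth $\gamma-\pi$ as $r\to0$. Thus $\Theta=\eta(-\omega)-\eta(\theta)+\alpha(\gamma-\pi)$, that is,
\begin{equation}\label{b0eta}
b_0=e^{-i\eta(\theta)}\,D(\gamma)\,e^{i\eta(-\omega)} .
\end{equation}

\section{Estimates Near the Magnet}

In this section the constants are also independent of $y\in\Gamma$, and $\varepsilon\in[0,\varepsilon_0]$ is arbitrary. We use a Morawetz multiplier of the kind employed in \cite{mo,pv}. The magnet is not star shaped. However, the multiplier can be corrected by a vector field whose derivative is bounded uniformly in the scale.

\begin{lemma}\label{mor}
For $k\ge1$, $R\ge1/k$, $y\in\Gamma$ and $u$ in the domain of $H$,
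\begin{equation}\label{M}
\int_{B(y,R)}|u|^2\le CR\,\big(\|u\|^2+k^{-2}\|(H-k^2)u\|^2\big).
\end{equation}
\end{lemma}

\pf We may suppose that $R\le1$. Put $F:=(H-k^2)u$ and $N:=k^2\|u\|^2+\|F\|^2$. Then $\|\Pi u\|^2\le2N$.

Suppose first that $\varepsilon>0$. Let $W(x):=(R^2+|x-y|^2)^{1/2}$. We have
$$
\nabla^2W\ge R^2W^{-3},\qquad 0\le\Delta W\le3k,\qquad-\Delta^2W=15R^4W^{-7}.
$$
For $x\in K_{2\varepsilon_0}$, let $z(x)$ be the nearest point of $\Gamma$, and let $V(x)$ be the component of $z-y$ orthogonal to $\tau(z)$. Since $\Gamma$ is smooth, compact and embedded,
$$
|V|\le C|z-y|^2,\qquad|\nabla V|\le C|z-y|,\qquad |z-y|\le2|x-y|\le 2W .
$$
Take a fixed $\zeta_0\in C_0^\infty(K_{2\varepsilon_0})$ equal to one on $K_{\varepsilon_0}$, and put $Y:=-\zeta_0V/W$ and $Z:=\nabla W+Y$. Then $|Y|+|\nabla Y|\le C$. On $\partial K_\varepsilon$ we have $x=z+\varepsilon\mathbf n$, where $\mathbf n$ is the normal that points out of the magnet. Hence $Z\cdot\mathbf n=\varepsilon/W\ge0$ there.

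Pair $F$ with $iZ\cdot\Pi u+\frac12(\Delta W)u$ and integrate by parts. The components of $\Pi$ commute, so the result is the same as for $A=0$:
\begin{align*}
\operatorname{Re}\big\langle iZ\cdot\Pi u+\tfrac12(\Delta W)u,F\big\rangle
={}&\operatorname{Re}\int\sum_{j,l}\partial_jZ_l\,\Pi_ju\,\overline{\Pi_lu}-\frac14\int\Delta^2W\,|u|^2\\
&-\frac12\int\operatorname{div}Y\,\big(|\Pi u|^2-k^2|u|^2\big)+\frac12\int_{\partial K_\varepsilon}Z\cdot\mathbf n\,|\partial_{\mathbf n}u|^2 .
\end{align*}
The left-hand side and the volume terms with $Y$ are bounded by $CN$, and the boundary term is nonnegative. It follows that
$$
\int_{B(y,2R)}\big(|\Pi u|^2+R^{-2}|u|^2\big)\le CRN .
$$
Let $\zeta$ be a standard cutoff, equal to one on $B(y,R)$ and supported in $B(y,2R)$. Then
$$
k^2\|\zeta u\|^2=\operatorname{Re}\langle\Pi(\zeta^2u),\Pi u\rangle-\operatorname{Re}\langle\zeta^2u,F\rangle\le CRN+N/k\le CRN .
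$$

Now let $\varepsilon=0$. Denote by $H_\delta$ the Hamiltonian for the radius $\delta>0$, and put $u_\delta:=(H_\delta+1)^{-1}(H+1)u$. This is the orthogonal projection of $u$, in the form norm, onto the form domain of $H_\delta$. As $\delta\to0$, $u_\delta\to u$ and $H_\delta u_\delta\to Hu$ in $L^2$, and (\ref{M}) passes to the limit. \bull

From now on $I:=[-T,T]$ is a fixed interval and $\hh:=L^2(I\times\Sp,dt\,d\omega)$. We regard $\psi(x,k+t,\omega)$ as a function of $x$ with values in $\hh$.

\begin{lemma}\label{apriori}
For $k\ge2T+1$, $R\ge1$ and $G\in\hh$,
\begin{gather}
\int_{B(y,R/k)}\Big|\int_I\Psi(k+t)G(t)\,dt\Big|^2dx\le C\,R\,k^{-3}\,\|G\|_\hh^2,\label{ap1}\\
\int_{B(y,R/k)}\|\psi(x)\|_\hh^2\,dx\le C_R\,k^{-3}.\label{ap2}
\end{gather}
If $\dist(x,\Gamma)\le R/k$ and $\dist(x,K_\varepsilon)\ge1/(Rk)$, then for every multi-index $\beta$,
\begin{equation}\label{ap3}
\|(\Pi/k)^\beta\psi(x)\|_\hh\le C_{R,\beta}.
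\end{equation}
\end{lemma}

\pf Put $E:=E(k+I)$ and $B:=B(y,R/k)$. Since $\|(H-k^2)E\|\le Ck$, Lemma \ref{mor} gives $\|1_BE\|^2\le CR/k$. By (\ref{stone}), $\int_I\|\Psi(k+t)^*F\|^2dt\le CRk^{-3}\|F\|^2$ for $F$ supported in $B$. The dual inequality is (\ref{ap1}).

Let $\zeta$ be a cutoff at the scale $R/k$, equal to one on $B$. Caccioppoli's inequality,
\begin{equation}\label{cacc}
\|\zeta\Pi u\|^2\le2\|\zeta Hu\|\,\|\zeta u\|+4\|u\nabla\zeta\|^2,
\end{equation}
gives $\|1_B\Pi E\|\le C_Rk^{1/2}$ for every $R$. Hence $\|(H+k^2)\zeta E\|\le C_Rk^{3/2}$. By (\ref{dia}),
$$
\|1_BE\|_{\rm HS}\le\|1_B(H+k^2)^{-1}\|_{\rm HS}\,\|(H+k^2)\zeta E\|\le C_Rk^{-1/2}.
$$
Summing (\ref{stone}) over an orthonormal basis of $L^2(B\cap\Lambda)$ we get (\ref{ap2}). On a ball disjoint from the magnet, $\psi$ solves the Helmholtz equation after a change of gauge. Thus (\ref{ap3}) follows from (\ref{ap2}) and interior elliptic estimates at the scale $1/k$. \bull

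\section{The High-Velocity Limit Near the Magnet}

The next theorem is a rigorous form of Keller's localization principle. We fix $y\in\Gamma$, and we move the origin of the scattering matrix to $y$ by setting $S_y(\kappa):=e^{i\kappa\theta\cdot y}S(\kappa)e^{-i\kappa\omega\cdot y}$.

\begin{theorem}\label{local}
Let $\kappa=k+t$. In the limit (\ref{regime}):
\begin{enumerate}
\item For every $X\in\Lambda_L$ and every $\beta$,
$$
e^{-i\kappa\omega\cdot y}\,\partial_X^\beta\big(T_k\psi(\cdot,\kappa,\omega)\big)(X)\ \longrightarrow\ e^{i\eta(-\omega)}\,\partial_X^\beta\psi_L(X,\omega)\qquad\text{in the norm of }\hh .
$$
\item As operators on $\hh$, $S_y(k+t)$ converges weakly to $e^{-i\eta(\theta)}S_L\,e^{i\eta(-\omega)}$.
\end{enumerate}
\end{theorem}

\pf {\it Step 1. Weak limits.} Take any sequence $k\to\infty$, and let $G_k\to G$ weakly in $\hh$. Put
$$
w_k:=\int_I\Psi(\kappa)\big(e^{-i\kappa\omega\cdot y}G_k(t)\big)\,dt,\qquad \tilde G:=\int_IG(t)\,dt .
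$$
By (\ref{ap1}), a subsequence of $T_kw_k$ converges weakly in $L^2_{\rm loc}(\R^3)$ to a function $w$ that obeys the Agmon-H\"ormander bound \cite{ah}
\begin{equation}\label{AH}
\int_{|X|<R}|w|^2\le CR,\qquad R\ge1 .
\end{equation}
The function $(k^{-2}H-1)w_k$ has the same form as $w_k$, with $G_k$ multiplied by $\kappa^2/k^2-1=O(1/k)$. Hence $(\Pi_L^2-1)w=0$ in $\Lambda_L$.

By (\ref{cacc}), for each $\zeta\in C_0^\infty(\R^3)$ the functions $\zeta T_kw_k$ are bounded in the form norm. They lie in the form domain for the exterior of $\{\rho\le k\varepsilon\}$. If $a=0$, that domain is contained in the form domain of $H_L$, which is weakly closed. If $a>0$, the limit $\zeta w$ is in $H^1(\R^3)$ and vanishes for $\rho<a$. In both cases $w\in\Dl(H_L)$.

{\it Step 2. Test waves.} Let $\mathcal C\subset\Omega_y$ be a closed spherical cap disjoint from $-\mathcal C$. There is a $c>0$ with $\dist(y+r\theta,\Gamma)\ge cr$ for $\theta\in\mathcal C$, $r>0$. Take $g\in C^\infty(\Sp)$ such that one of the two sets $\pm\supp g$ lies in the interior of $\mathcal C$. Let $\zeta_{\mathcal C}$ be smooth and supported in $\{|X|\ge R_0,\ X/|X|\in\mathcal C\}$, with $R_0$ large. We require that for large $|X|$ it is homogeneous of degree zero and equal to one near the directions in that set. Define
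$$
u(X):=\zeta_{\mathcal C}(X)\int e^{i\omega\cdot X}g(\omega)\,d\omega,\qquad h:=(-\Delta-1)u .
$$
The integral decreases rapidly away from the directions $\pm\supp g$, so $h$ is a Schwartz function. The data $(g^-,g^+)$ of $u$ are $(g,0)$ if $-\supp g\subset\mathcal C$, and $(0,g)$ if $\supp g\subset\mathcal C$. We call $u$ incoming in the first case and outgoing in the second.

For large $k$ the function $e^{i\lambda_\infty(x)}u(\kappa(x-y))$ is supported in $\Lambda$. Its data are those of $u$ multiplied by $e^{-i\kappa\omega\cdot y}$. By (\ref{green}),
\begin{equation}\label{test}
\Big\langle e^{i\lambda_\infty}\kappa^3h(\kappa(\cdot-y)),\,\Psi(\kappa)e^{-i\kappa\omega\cdot y}G_k(t)\Big\rangle=8\pi^2i\Big(\langle g^+,S_y(\kappa)G_k(t)\rangle-\langle g^-,G_k(t)\rangle\Big).
\end{equation}

We integrate (\ref{test}) over $t$. On the left we may replace $\kappa^3h(\kappa\,\cdot)$ by $k^3h(k\,\cdot)$ with an error $O(1/k)$. To see this, write the difference as $k^{-1}\int_0^tk^3h_s(k\,\cdot)\,ds$, where the $h_s$ are bounded in the Schwartz space. Then exchange the integrals in $s$ and $t$, and apply (\ref{ap1}) on dyadic shells, with $G_k$ restricted to a subinterval of $I$. The same bound shows that the contribution of $k|x-y|>R$ tends to zero as $R\to\infty$, uniformly in $k$. In the remaining region we substitute $x=\Xi(X/k)$ and pass to the weak limit. We obtain
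\begin{equation}\label{limtest}
\langle e^{i\eta}h,w\rangle=8\pi^2i\Big(\lim_k\int_I\langle g^+,S_y(\kappa)G_k(t)\rangle\,dt-\langle g^-,\tilde G\rangle\Big).
\end{equation}

{\it Step 3. Identification of the limit.} Suppose that $G':=e^{i\eta(-\omega)}\tilde G$ is elementary. This includes $G=0$. Since $d\eta=\alpha\,d\phi$, we have $(H_L-1)(e^{i\eta}u)=e^{i\eta}h$. Lemma \ref{A1} and Green's formula give
\begin{equation}\label{modtest}
\langle e^{i\eta}h,\Psi_LG'\rangle=8\pi^2i\Big(\langle e^{i\eta}g^+,S_LG'\rangle-\langle g^-,\tilde G\rangle\Big).
\end{equation}
For incoming $u$, (\ref{limtest}) and (\ref{modtest}) show that $w-\Psi_LG'$ is orthogonal to $(H_L-1)(e^{i\eta}u)$. The incoming data of the waves $e^{i\eta}u$ span $C_0^\infty(-\Omega_y)$, which is dense in $L^2(\Sp)$. By Lemma \ref{A2}, $w=\Psi_LG'$. In particular the whole sequence $T_kw_k$ converges weakly.

Now compare (\ref{limtest}) and (\ref{modtest}) for outgoing $u$, taking $G_k=G=p(t)e^{-i\eta(-\omega)}G_0(\omega)$ with $p$ continuous and $G_0$ elementary. This proves statement 2 on a total set of vectors. That is enough, because the operators are unitary.

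{\it Step 4. Strong convergence.} For $F\in C_0^\infty(\Lambda_L)$ put $v_k(t,\omega):=e^{-i\kappa\omega\cdot y}\langle F,T_k\psi(\cdot,\kappa,\omega)\rangle$. We have $\iint v_kG_k=\langle F,T_kw_k\rangle$, so $v_k$ is bounded in $\hh$. Let $v$ be the weak limit of a subsequence. The functions $G$ used at the end of Step 3 show that $v=e^{i\eta(-\omega)}\langle F,\psi_L(\cdot,\omega)\rangle$. Next take $G_k=\overline{v_k-v}$, which tends weakly to zero. By Step 3, $\iint v_kG_k\to0$, and therefore $\|v_k-v\|_\hh\to0$.

Thus the $\hh$-valued functions $e^{-i\kappa\omega\cdot y}T_k\psi$ converge in norm after integration against any $F$. By (\ref{ap3}) all their derivatives are locally bounded in $\Lambda_L$, uniformly in $k$. Taking for $F$ the derivatives of a mollifier, we obtain statement 1. \bull

\section{The Momentum Balance}

Fix a smooth real function $\chi_0(\rho)$, equal to zero for $\rho\le a+1$ and to one for $\rho\ge a+2$. Put $\chi(x):=\chi_0(k\dist(x,\Gamma))$. For large $k$ the commutator $[H,\chi]$ is supported in a shell around the magnet. The shell has volume $O(k^{-2})$, and (\ref{ap3}) holds on it. For linear $P$, the first identity below expresses the force as a flux of momentum, as is done in the plane in \cite{op,so}.

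\begin{lemma}\label{ident}
For every polynomial $P$ and every $\kappa>0$, with $S=S(\kappa)$ and $\Psi=\Psi(\kappa)$,
\begin{align}
S^*PS-P&=\frac{\kappa}{8\pi^2}\,\Psi^*\,i[H,\chi]\,P(\Pi/\kappa)\,\Psi,\label{id1}\\
-iS^*\frac{dS}{d\kappa}&=\frac1{8\pi^2}\,\Psi^*\Big(2\kappa^2(1-\chi)-i[H,\chi]\;x\cdot\Pi\Big)\Psi .\label{id2}
\end{align}
On the left of (\ref{id1}), $P$ denotes multiplication on $L^2(\Sp)$.
\end{lemma}

\pf Let $G$ be smooth and $u:=\Psi G$. In $\Lambda$ the operator $P(\Pi/\kappa)$ commutes with $\Pi^2$. Hence $v:=\chi P(\Pi/\kappa)u$ satisfies $(H-\kappa^2)v=[H,\chi]P(\Pi/\kappa)u$. Its data are $(PG,PSG)$. The complex conjugate of (\ref{green}) gives (\ref{id1}).

Next take $v:=\kappa\,\partial_\kappa u-i\chi\,x\cdot\Pi u$. In $\Lambda$, the operator $\Pi^2-\kappa^2$ maps both $\kappa\partial_\kappa u$ and $ix\cdot\Pi u$ to $2\kappa^2u$. Thus
$$
(H-\kappa^2)v=2\kappa^2(1-\chi)u-i[H,\chi]\,x\cdot\Pi u .
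$$
For large $r$, $v=(\kappa\partial_\kappa-r\partial_r)u$. This operator annihilates the plane waves and the factor $e^{i\kappa r}$ in the expansion of the scattered wave. Therefore $v$ has the data $(0,\kappa\,\frac{dS}{d\kappa}G)$, and (\ref{green}) gives (\ref{id2}). \bull

Put
$$
Q_\kappa(\omega):=\kappa^2\int\big(P(\theta)-P(\omega)\big)|f(\theta,\omega,\kappa)|^2d\theta .
$$
If $S=1+B$, then $S^*PS-P=B^*P+PB+B^*PB$ and $B+B^*=-B^*B$. Hence $Q_\kappa/4\pi^2$ is the diagonal of the smooth kernel of $S^*PS-P$. By (\ref{id1}),
\begin{equation}\label{Q}
\kappa^{-1}Q_\kappa(\omega)=\tfrac12\big\langle\psi(\cdot,\kappa,\omega),\,i[H,\chi]P(\Pi/\kappa)\,\psi(\cdot,\kappa,\omega)\big\rangle .
\end{equation}

\begin{lemma}\label{mean}
In the limit (\ref{regime}), $k^{-1}Q_{k+t}(\omega)\to\oint(\mathcal L_yP)(\omega)\,d\ell(y)$ in $L^1(I\times\Sp)$.
\end{lemma}

\pf We slice the shell by the planes normal to $\Gamma$. On the slice through $y$ we use the variables $X=(X_1,X_2,0)$ of the magnification around $y$. Then $dx=k^{-2}(1+O(1/k))\,dX_1dX_2\,d\ell(y)$. The map $T_k$ transforms $k^{-2}[H,\chi]P(\Pi/\kappa)$ into a differential operator whose coefficients tend to those of $[H_L,\chi_0]P(\Pi_L)$. By Theorem \ref{local}, for each $(y,X)$,
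$$
k^{-2}\,\bar\psi\;i[H,\chi]P(\Pi/\kappa)\psi\ \longrightarrow\ \bar\psi_L\;i[H_L,\chi_0]P(\Pi_L)\psi_L\qquad\text{in }L^1(I\times\Sp).
$$
All the phase factors cancel in this product. By (\ref{ap3}) the $L^1$ norms are bounded uniformly in $y$, $X$ and $k$. The lemma follows from (\ref{Q}), dominated convergence and Lemma \ref{A3}. \bull

The next lemma shows that resonances, if there are any, do not affect the leading order.

\begin{lemma}\label{trace}
There is a $C$ such that for $0<\delta\le1$,
$$
\limsup_{k\to\infty}\ \frac1k\,\sup_{|t|\le\delta}\|S(k+t)-S(k)\|_1\le C\delta .
$$
\end{lemma}

\pf The right-hand side of (\ref{id2}) is an integral over $x$ of operators of rank one. Hence
$$
\Big\|\frac{dS}{d\kappa}\Big\|_1\le Ck^2\int_{\{\chi\neq1\}}\|\psi(x,\kappa,\cdot)\|^2_{L^2(\Sp)}dx+Ck^3\int_{\supp\nabla\chi}\ \sum_{|\beta|\le2}\|(\Pi/k)^\beta\psi(x,\kappa,\cdot)\|^2_{L^2(\Sp)}dx .
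$$
We integrate over $|t|\le\delta$. The set $\{\chi\ne1\}$ is covered by $O(k)$ balls of radius $C/k$ centered on $\Gamma$. By (\ref{ap2}) the first term contributes $O(1)$.

In the second term we slice the shell as in Lemma \ref{mean}, and we use Theorem \ref{local} with $I=[-1,1]$. The limit in that theorem does not depend on $t$. Thus, for each $(y,X)$, the integral over $|t|\le\delta$ converges to $\delta$ times the limit of the integral over $I$. By (\ref{ap3}) this is at most $C\delta$, and dominated convergence applies. The second term therefore contributes at most $(C\delta+o(1))k$. \bull

\section{Final Estimates}

\subsection{The Cross Section. Proof of Theorem \ref{t2}}

The $L^1$ norm of the diagonal of a smooth kernel is at most the trace norm of the operator. Hence $\|Q_{k+t}-Q_k\|_{L^1}\le C\|S(k+t)-S(k)\|_1$. Denote by $Q$ the right-hand side of (\ref{cross}). Then
$$
\|k^{-1}Q_k-Q\|_{L^1}\le\frac1{2\delta}\int_{-\delta}^\delta\|k^{-1}Q_{k+t}-Q\|_{L^1}\,dt+\frac Ck\sup_{|t|\le\delta}\|S(k+t)-S(k)\|_1 .
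$$
By Lemmata \ref{mean} and \ref{trace} the upper limit is at most $C\delta$, and $\delta$ is arbitrary. \bull

\subsection{The Amplitude. Proof of Theorem \ref{t1}}

{\it The norm of $f$.} We have $|\theta-\omega|^2=-2\omega\cdot(\theta-\omega)$, and $-\omega\cdot\mathbf F=\sigma_\parallel\mu^2$. On $\Sigma$, $|\theta-\omega|=\mu|1-e^{i\gamma}|$. By (\ref{D}) and Parseval's identity,
$$
2\sigma_\parallel=\sum_m|s_m-s_{m-1}|^2=2\pi\int_0^{2\pi}|1-e^{i\gamma}|^2|D(\gamma)|^2\,d\gamma .
$$
Thus Theorem \ref{t2}, applied to the coordinates, gives
\begin{equation}\label{norm}
k\iint|\theta-\omega|^2|f|^2\ \longrightarrow\ \oint\!\int2\sigma_\parallel\mu^2\,d\omega\,d\ell=2\pi\int_\Sigma|\theta-\omega|^2|b_0|^2\,dM .
\end{equation}

{\it The component along $f_b$.} We claim that for $b\in C_0^\infty(\mathcal O)$,
\begin{equation}\label{pair}
k\,\langle f_b,f\rangle_{L^2(\Sp\times\Sp)}\ \longrightarrow\ 2\pi\int_\Sigma\bar b\,b_0\,dM .
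\end{equation}
Let $b_y$ be the operator with kernel $b(y,\cdot,\cdot)$. Its trace norm is bounded uniformly in $y$. Its kernel vanishes on the diagonal. Put
$$
Z_k(t):=2\pi\oint\tr\big(b_y^*\,e^{ik\theta\cdot y}S(k+t)e^{-ik\omega\cdot y}\big)\,d\ell(y)=\frac{2\pi}{i}\,\big\langle f_b(\cdot,\cdot,k),S(k+t)-1\big\rangle_{\rm HS}.
$$
Then $Z_k(0)=k\langle f_b,f\rangle$. By Lemma \ref{B1}, $\|f_b\|\le Ck^{-1/2}$. Also $\|S(k+t)-S(k)\|_{\rm HS}^2\le2\|S(k+t)-S(k)\|_1$. Lemma \ref{trace} gives
$$
\limsup_k\ \sup_{|t|\le\delta}|Z_k(t)-Z_k(0)|\le C\sqrt\delta .
$$
On the other hand, $Z_k(t)=2\pi\oint\tr(b_y^*S_y(k+t))\,d\ell+O(|t|)$, uniformly in $k$. We average this over $|t|\le\delta$. By statement 2 of Theorem \ref{local} and dominated convergence in $y$, the average of the main term tends to
$$
2\pi\oint\tr\big(b_y^*\,e^{-i\eta(\theta)}S_L\,e^{i\eta(-\omega)}\big)\,d\ell(y).
$$
On the support of $b$, the kernel of $S_L$ is $D(\gamma)$ times the Dirac measure in $(\theta-\omega)\cdot\tau$. By (\ref{b0eta}) the last expression equals $2\pi\int\bar b\,b_0\,dM$. Letting $\delta\to0$ we get (\ref{pair}).

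{\it Statement 1.} Expand the square in (\ref{main}). Apply (\ref{norm}) to the first term, (\ref{pair}) with $|\theta-\omega|^2b$ to the cross terms, and Lemma \ref{B1} with $|\theta-\omega|b$ to the last term.

{\it Statement 2.} Take $c_j\in C_0^\infty(\Sigma\cap\mathcal O)$ with $0\le c_j\le1$, eventually equal to one on each compact set. Extend $c_jb_0$ to a function $b_j\in C_0^\infty(\mathcal O)$. By (\ref{main}),
\begin{equation}\label{bj}
\lim_{j\to\infty}\ \lim_{k\to\infty}\ \sqrt k\,\big\||\theta-\omega|(f-f_{b_j})\big\|_{L^2}=0 .
\end{equation}
Let $f_{K,j}$ be the sum (\ref{keller}) with $c_jb_0$ in place of $b_0$. By the method of stationary phase, $\sqrt k\,(f_{b_j}-f_{K,j})\to0$ almost everywhere. Moreover, $f_{K,j}=f_K$ outside a set that does not depend on $k$ and whose measure tends to zero as $j\to\infty$. Together with (\ref{bj}) this proves statement 2.

{\it Statement 3.} If $\Gamma$ is analytic, $\tau'$ has finitely many zeros, and so $M(\{q=0\})=0$. We may then take $c_j\to1$ almost everywhere, with $b_j$ supported in $\{q\ne0\}$. Equation (\ref{bj}) still holds, and now $\sqrt k\,(f_{b_j}-f_{K,j})\to0$ uniformly.

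On each component of $\Gamma$ the functions $e\cdot\tau$, $e\in\R^3$, form a finite-dimensional space of analytic functions. By compactness and Hurwitz's theorem, its nonzero elements have a bounded number of zeros. Hence (\ref{keller}) has at most $N$ terms almost everywhere, for some $N$. By the Cauchy-Schwarz inequality and the definition of $dM$,
$$
k\iint|\theta-\omega|^2|f_K-f_{K,j}|^2\le2\pi N\int_\Sigma(1-c_j)^2|\theta-\omega|^2|b_0|^2\,dM .
$$
The right-hand side tends to zero as $j\to\infty$. \bull

\subsection{The Force and the Time Delay. Proof of Theorem \ref{t3}}

On the sphere of radius $\kappa=k+t$, the Fourier transform of $\varphi_{k\omega}$ is $G_{\kappa,\omega}(\omega'):=\hat\varphi(\kappa\omega'-k\omega)$. Put $U(x,t,\omega):=k^2(\Psi(\kappa)G_{\kappa,\omega})(x)$. By (\ref{id1}), the left-hand side of (\ref{force}) is
\begin{equation}\label{dp}
\int_0^\infty\kappa^3\big\langle G_{\kappa,\omega},(S^*\theta S-\theta)G_{\kappa,\omega}\big\rangle\,d\kappa=\frac1{8\pi^2}\int_{-k}^\infty\frac{\kappa^4}{k^4}\,\big\langle U,i[H,\chi](\Pi/\kappa)U\big\rangle\,dt .
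\end{equation}
The region $|t|>k/2$ contributes $o(1)$, uniformly in $\omega$, because $S$ is unitary and $\hat\varphi$ decreases rapidly.

For $y\in\Gamma$ put $\hat\varphi_y(p):=e^{ip\cdot y}\hat\varphi(p)$. Let $\mathcal M_{k,t}$ be the operator on $L^2(\Sp)$ with kernel $k^2\hat\varphi_y(\kappa\omega'-k\omega)$. Then
$$
U(x,t,\cdot)=e^{ik\omega\cdot y}\,\mathcal M_{k,t}\big(e^{-i\kappa\omega'\cdot y}\psi(x,\kappa,\omega')\big).
$$
Since $|\kappa\omega'-k\omega|^2=t^2+k\kappa|\omega'-\omega|^2$, Schur's test gives $\|\mathcal M_{k,t}\|\le C(1+|t|)^{-1}$ for $|t|\le k/2$. We apply (\ref{ap3}) on each unit interval of wave numbers between $k/2$ and $3k/2$. It follows that the region $T\le|t|\le k/2$ contributes at most $C/T$ to the $L^1(\Sp)$ norm of (\ref{dp}).

For fixed $t$, $\mathcal M_{k,t}$ converges strongly to multiplication by
$$
c(t,\omega):=\int_{\omega^\perp}\hat\varphi_y(t\omega+p)\,dp .
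$$
On continuous functions this follows by substituting $p=k(\omega'-(\omega'\cdot\omega)\omega)$, and it extends by the uniform bound. Hence statement 1 of Theorem \ref{local} holds for $e^{-ik\omega\cdot y}T_kU$, with the limit multiplied by $c$. As in Lemma \ref{mean}, the contribution of $|t|\le T$ to (\ref{dp}) converges in $L^1(\Sp)$ to
$$
\frac1{4\pi^2}\oint\mathbf F(y,\omega)\int_{-T}^T|c(t,\omega)|^2\,dt\,d\ell(y).
$$
We have $\varphi(y+z\omega)=(2\pi)^{-3/2}\int e^{itz}c(t,\omega)\,dt$, so $\int_\R|c|^2dt=4\pi^2n(y,\omega)$. Letting $T\to\infty$ we obtain (\ref{force}).

If $\hat\varphi$ has compact support, only a bounded interval of $t$ contributes. By (\ref{id2}),
$$
2k^2\langle\varphi_{k\omega},\mathcal T\varphi_{k\omega}\rangle=\frac1{8\pi^2}\int\frac{\kappa^2}{k^2}\,\Big\langle U,\big(2\kappa(1-\chi)-i[H,\chi]\,x\cdot(\Pi/\kappa)\big)U\Big\rangle\,dt .
$$
By (\ref{ap2}) the term with $1-\chi$ is $O(1/k)$ in $L^1(\Sp)$. In the other term we have $x=y+O(1/k)$ on the slice through $y$, and the derivatives of $x$ with respect to $X$ are $O(1/k)$. The preceding argument then gives (\ref{delay}). \bull

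\section{Physical Interpretation of the Results}

In this section we take $a=0$.

\subsection{The Force}

Restoring Planck's constant, the limit of the momentum transfer is
\begin{equation}\label{law}
\hbar\oint_\Gamma n(y,\omega)\Big(\sin\Phi\ \omega\times\tau-(1-\cos\Phi)\big(\omega-(\omega\cdot\tau)\tau\big)\Big)\,d\ell(y).
\end{equation}
A fast classical beam with density $|\varphi|^2$ that could cross the field would receive the mean Lorentz impulse $\hbar\oint n\,\Phi\ \omega\times\tau\,d\ell$. Formula (\ref{law}) agrees with it to first order in $\Phi$, although the electron is excluded from the field.

If no line with direction $\omega$ meets both $\Gamma$ and $\supp\varphi$, then $n=0$ on $\Gamma$, and the limits (\ref{force}) and (\ref{delay}) vanish. This agrees with \cite{bw1,bw2,bw3}. A wave packet that covers the magnet is slowed down, because the component of (\ref{law}) along $\omega$ is strictly negative. For plane waves, (\ref{norm}) reads
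$$
\lim_{k\to\infty}k\iint(1-\theta\cdot\omega)\,|f|^2\,d\theta\,d\omega=\frac{8\pi}3\oint_\Gamma(1-\cos\Phi)\,d\ell .
$$
Thus the transport cross section, averaged over the incident direction, depends at leading order only on the lengths and the fluxes. The topology of $\Gamma$ enters the amplitude through the phases $e^{i\Theta}$ of the interfering rays.

\subsection{The Kirchhoff Approximation}

Let $\Gamma$ bound a plane region $\mathcal S$ with positive normal $\mathbf n$, and let $\omega\cdot\mathbf n>0$. The Kirchhoff approximation multiplies the incident wave on $\mathcal S$ by $e^{i\Phi}$. By Stokes' theorem, the resulting amplitude is
$$
\frac{k(e^{i\Phi}-1)}{4\pi i}\int_{\mathcal S}(\theta+\omega)\cdot\mathbf n\;e^{ik(\omega-\theta)\cdot y}\,dy=\frac{e^{i\Phi}-1}{4\pi}\oint_\Gamma\frac{(\omega\times\theta)\cdot\tau}{1-\theta\cdot\omega}\,e^{ik(\omega-\theta)\cdot y}\,d\ell .
$$
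On $\Sigma$ the quotient equals $\cot(\gamma/2)$. Comparison with (\ref{azero}) shows that the modulus of each ray comes out too small by the factor $|\cos(\gamma/2)|$. The approximation is accurate for small deflections, but it fails at leading order for all others.

\subsection{Plane Screens}

Take $\varepsilon=0$, $\alpha=1/2$ and $\Gamma=\partial\mathcal S$, where $\mathcal S$ is any smooth bounded open subset of a plane. Outside $\overline{\mathcal S}$ we have $A=\nabla\lambda_0$, where $\lambda_0$ vanishes near infinity and jumps by $\pm\pi$ across $\mathcal S$. The function $e^{-i\lambda_0}\psi$ solves the Helmholtz equation there and has locally finite energy. Its value and its normal derivative change sign across $\mathcal S$. Therefore its even part under reflection in the plane vanishes on $\mathcal S$, and its odd part has zero normal derivative there.

It follows that the amplitudes of the Dirichlet and Neumann screens $\mathcal S$ are $\frac12\big(f(\theta,\omega,k)\pm f(\theta^*,\omega,k)\big)$, where $\theta^*$ is the mirror image of $\theta$. Theorem \ref{t1} thus also proves Keller's law \cite{ke} for these screens.

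\section{Conclusions}

At high velocity, a thin closed magnet scatters as a coherent sum of straight Aharonov-Bohm solenoids tangent to it, each ray carrying the phase of its linking numbers. This holds for every smooth knot or link, with no exceptional energies. When the electron wave packet covers the magnet, the enclosed flux transfers to it a mean momentum of order $\hbar$, given by (\ref{force}).

Our results have three limitations. The proof uses compactness and gives no rate of convergence. The convergence is in the mean over the incident direction, and we make no claim for a single prescribed direction. Finally, the radius of the magnet is at most of the order of the wavelength. The magnets of \cite{to} are much thicker than that, and we do not determine the flux-dependent part of the force on a wave packet that hits them.

\section{Appendix A. The Straight Solenoid}

In this appendix $r:=|X|$ and the wave number is one. For $c\in C_0^\infty((-1,1))$, uniformly in $\rho\ge a+1$,
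\begin{equation}\label{sp}
\int c(\xi)\,e^{i\xi X_3}H^\pm_\nu(\mu\rho)\,d\xi=\mp2i\,e^{\mp i\pi\nu/2}\,c(\pm X_3/r)\,\frac{e^{\pm ir}}r+O(r^{-2}),
\end{equation}
and the expansion may be differentiated in $r$. Indeed, $e^{\mp iz}H_\nu^\pm(z)$ is a symbol with leading term $(2/\pi z)^{1/2}e^{\mp i(\pi\nu/2+\pi/4)}$. The phase $\xi X_3\pm\mu\rho$ has the single critical point $\xi=\pm X_3/r$, where its second derivative is $\mp\rho/\mu^3$. Stationary phase gives (\ref{sp}) when $\rho/r$ is bounded below. When $\rho/r$ is small, the derivative of the phase is at least a constant times $r$ on $\supp c$, and the integral decreases rapidly.

\begin{lemma}\label{A1}
If $G$ is elementary, $\Psi_LG$ belongs to $\Dl(H_L)$, solves $(H_L-1)\Psi_LG=0$, has the data $(G,S_LG)$, and satisfies (\ref{AH}).
\end{lemma}

\pf For $G=e^{im\phi_\omega}c(\xi)$ we have $\Psi_LG=2\pi e^{im\phi}\int c(\xi)e^{i\xi X_3}\psi_m\,d\xi$. The function $\psi_m$ satisfies the boundary condition. For $\rho\le a+1$, $\psi_m$ and $\rho\partial_\rho\psi_m$ are bounded with all their derivatives in $\xi$, on $\supp c$. Hence $\Psi_LG$ and its radial derivative decrease rapidly there. For $\rho\ge a+1$ we use (\ref{sp}). \bull

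\begin{lemma}\label{A2}
Let $w\in\Dl(H_L)$ satisfy $(H_L-1)w=0$ and (\ref{AH}). Let $\mathcal U$ be the space of $u\in\Dl(H_L)$ such that $(H_L-1)u$ decreases rapidly and $u$ has data $(g_u,0)$ with $g_u$ smooth. Suppose that $\langle(H_L-1)u,w\rangle=0$ for a family of $u\in\mathcal U$ whose data $g_u$ span a dense subspace of $L^2(\Sp)$. Then $w=0$.
\end{lemma}

\pf Let $\zeta_R:=\zeta(r/R)$, with $\zeta\in C_0^\infty(\R)$ equal to one near zero. For $u\in\mathcal U$,
$$
\langle(H_L-1)u,w\rangle=-\lim_{R\to\infty}\langle[H_L,\zeta_R]u,w\rangle,\qquad\|[H_L,\zeta_R]u\|\le CR^{-1/2}\big(\|g_u\|+o(1)\big).
$$
By (\ref{AH}), $|\langle(H_L-1)u,w\rangle|\le C\|g_u\|$. By linearity and density, $\langle(H_L-1)u,w\rangle=0$ for all $u\in\mathcal U$.

Take $m\in\mathbb Z$, $F_0\in C_0^\infty((a,\infty))$ and $c\in C_0^\infty(\R\setminus\{\pm1\})$. For $\xi\ne\pm1$ let $v(\rho,\xi)$ solve
$$
-v''-\rho^{-1}v'+(\nu^2\rho^{-2}+\xi^2-1)v=F_0 .
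$$
We require $v(a)=0$ if $a>0$, and $v=O(\rho^\nu)$ if $a=0$. For large $\rho$ we require $v$ to be a multiple of $H^-_\nu(\mu\rho)$ if $|\xi|<1$, and of $K_\nu(\sqrt{\xi^2-1}\,\rho)$ if $|\xi|>1$. These two functions have no positive zeros and are singular at zero. Hence $v$ exists, is unique and is smooth in $\xi$. By (\ref{sp}) and the proof of Lemma \ref{A1}, $u:=e^{im\phi}\int c\,v\,e^{i\xi X_3}d\xi$ belongs to $\mathcal U$. Therefore $w$ is orthogonal to $e^{im\phi}F_0(\rho)\int c\,e^{i\xi X_3}d\xi$.

Let $w_m(\rho,X_3)$ be the $m$-th Fourier coefficient of $w$ in $\phi$. We have shown that the Fourier transform of $X_3\mapsto\int w_m\bar F_0\,\rho\,d\rho$ is supported in $\{\pm1\}$. This function is thus a combination of $e^{\pm iX_3}$ with polynomial coefficients. By (\ref{AH}) the coefficients are constant. Hence $(\partial_3^2+1)w_m=0$. The equation and the boundary condition now give
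$$
w_m=(\rho^\nu-a^{2\nu}\rho^{-\nu})\,(c_+e^{iX_3}+c_-e^{-iX_3}).
$$
Since $\nu>0$, (\ref{AH}) forces $c_\pm=0$. \bull

\begin{lemma}\label{A3}
For every polynomial $P$ and $\omega\ne\pm\tau$,
$$
\int_{\R^2}\bar\psi_L\;i[H_L,\chi_0]\,P(\Pi_L)\,\psi_L\;dX_1dX_2=2\,(\mathcal L_yP)(\omega).
$$
\end{lemma}

\pf Put $e_m:=e^{i\xi X_3}e^{im\phi}\psi_m$ and $z:=\mu\rho-\pi/4$. As $\rho\to\infty$, with the $p_n$ of (\ref{L}),
$$
P(\Pi_L)e_m=\frac{e^{i\xi X_3}}{\sqrt{2\pi\mu\rho}}\sum_np_n\big((-1)^{m+n}e^{-iz}+s_me^{iz}\big)e^{i(m+n)\phi}+O(\rho^{-3/2}).
$$
The case $P=1$ is the expansion of $e_m$ itself. We have $[H_L,\chi_0]P(\Pi_L)e_m=(H_L-1)\chi_0P(\Pi_L)e_m$. Green's formula on large discs gives
$$
\int_{\R^2}\bar e_{m+n}\;i[H_L,\chi_0]P(\Pi_L)\,e_m\;dX_1dX_2=2p_n(\bar s_{m+n}s_m-1).
$$
The series $\psi_L=\sum e^{-im\phi_\omega}e_m$ converges, with all its derivatives, on the support of $\chi_0'$. Multiply by $e^{in\phi_\omega}$ and sum over $m$ and $n$. \bull

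\section{Appendix B. The Norm of the Line Integrals}

\begin{lemma}\label{B1}
For $b\in C_0^\infty(\mathcal O)$, $\ k\iint|f_b|^2\,d\theta\,d\omega\to2\pi\int_\Sigma|b|^2\,dM$ as $k\to\infty$.
\end{lemma}

\pf We have $\iint|f_b|^2=\oint\oint J(y,y',k(y'-y))\,d\ell(y)\,d\ell(y')$, where
$$
J(y,y',Z):=\iint\overline{b(y,\theta,\omega)}\,b(y',\theta,\omega)\,e^{iZ\cdot(\omega-\theta)}\,d\theta\,d\omega .
$$
Stationary phase on each sphere gives $|J|\le C(1+|Z|)^{-2}$. Pairs of points on different components of $\Gamma$ therefore contribute $O(k^{-2})$. On a single component, $|y'-y|$ is comparable with the distance along the curve. We write the signed distance as $s/k$. By dominated convergence,
$$
k\iint|f_b|^2\ \longrightarrow\ \oint\int_\R J(y,y,s\tau)\,ds\,d\ell(y).
$$
The function $(\omega-\theta)\cdot\tau$ has no critical points in $(\theta,\omega)$ on the support of $b$. By Fourier inversion, the integral over $s$ equals $2\pi\iint|b|^2\,\delta((\theta-\omega)\cdot\tau)\,d\theta\,d\omega$. \bull

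\end{document}
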